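\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tFl}{\widetilde{\mathrm{Fl}}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
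\DeclareMathOperator{\Lie}{Lie}

\title[Global functions on components of the Emerton-Gee stack]
{Global Functions on Generic Components of the Emerton-Gee Stack via Cauchy-Binet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K/\Q_p$ be finite and unramified, and let $\cX(\sigma)$ be the component of the
reduced rank $n$ Emerton-Gee stack attached to a $(3n-1)$-deep Serre weight $\sigma$.
Hjelle, Jaburi, Knak, Lee and Wang proved that
$\cO(\cX(\sigma))\cong\F[x_1,\dots,x_{n-1},x_n^{\pm1}]$.
We give a short proof. It starts from the same presentation of $\cX(\sigma)$ as a torus
quotient, due to Le, Le Hung, Levin and Morra, and from there uses only Gaussian
elimination, the Vandermonde determinant and the Cauchy-Binet formula.
No normality theorem and no resolution of singularities is needed.
\end{abstract}

\maketitle

\tableofcontents

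\section{Introduction}

This note gives an elementary computation of the ring of functions on a generic
irreducible component of the reduced Emerton-Gee stack.
Let $K/\Q_p$ be unramified of degree $f$ with residue field $k$, and let $\F$ be a
sufficiently large finite field of characteristic $p$.
Emerton and Gee \cite{EG} construct a moduli stack of rank $n$ \'etale
$(\varphi,\Gamma_K)$-modules. Its reduced special fiber over $\F$ has one irreducible
component $\cX(\sigma)$ for each Serre weight $\sigma$ of $\GL_n(k)$.
We prove the following, which is the main theorem of \cite{HJKLW}.

\begin{thm}\label{main}
If $\sigma$ is $(3n-1)$-deep, then there are algebraically independent functions
$x_1,\dots,x_n$ on $\cX(\sigma)$ such that
\[
\cO(\cX(\sigma))=\F[x_1,\dots,x_{n-1},x_n^{\pm1}].
\]
\end{thm}

\begin{rmk}
The depth hypothesis is that of the presentation of $\cX(\sigma)$ in \cite{LLLM},
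recalled as Theorem \ref{presentation}. This presentation is also the starting point of
\cite{HJKLW}, and it is the only result that we quote. No result of \cite{HJKLW} is assumed.
\end{rmk}

The right hand side is also the Hecke algebra of $\sigma$ \cite{Herzig}, and the agreement
of the two rings is suggested by the categorical $p$-adic Langlands program \cite{EGH}.
For $n=2$ the theorem appears in \cite[Section 7.6.4]{EGH} and \cite{GKKSW}.

\subsection{Comparison with earlier proofs}
We know of two proofs for general $n$. In both, the $x_i$ are easy to describe on a dense
open subset, and their regularity on the whole component comes from a normality theorem.

In \cite[Section 5 and Appendix A]{HJKLW} the component is placed inside a torus torsor
over an affine Schubert variety. Normality of Schubert varieties \cite{PR} reduces the
problem to the boundary divisors. The order of $x_i$ along each of them is computed in
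charts on a Demazure resolution, and its sign is found by an alcove walk.

Heejong Lee \cite{Lee} works in mixed characteristic. Building on \cite{LLMPQ}, he
constructs functions on a moduli stack of Breuil-Kisin modules with descent data, and
divides them by powers of $p$ using the normality of that stack and a theorem of de Jong.
His results go further than Theorem \ref{main}: they allow ramified $K$ and slightly less
generic $\sigma$, and they match the $x_i$ with Hecke operators. We do not reprove these
refinements.

Here we define $x_i$ by one formula, \eqref{eq:x}, which is valid at every point of the
component. The coefficient of $v^0$ in a minor is a regular function on the entire loop
group $\GL_n(\F((v)))$, so regularity is automatic. What has to be checked is that this
function descends to the flag variety along the component, and that takes one application
of Cauchy-Binet.

\subsection{Outline of proof}
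By \cite{LLLM} we have $\cO(\cX(\sigma))=\cO(\tC_\sigma)^{T^\cJ}$ for a variety
$\tC_\sigma$ with an action of a torus $T^\cJ$. We compute this ring in three steps,
working with one chart and with all $f$ at once.
\begin{enumerate}
\item In Section \ref{sec:chart} we choose coordinates. By degenerating a Vandermonde
matrix, we show that $\tC_\sigma$ contains the constant matrices which are diagonal
outside one $2\times2$ block along the diagonal.
\item In Section \ref{sec:minors} we construct the $x_i$ on all of $\tC_\sigma$.
\item In Section \ref{sec:upper} we contract a general point to a diagonal matrix. This
shows that an invariant function is a Laurent polynomial in the $x_i$, and the
$2\times2$ blocks then exclude negative powers of $x_1,\dots,x_{n-1}$.
\end{enumerate}

\subsection{Notation}
We identify the set $\cJ$ of embeddings $k\hookrightarrow\F$ with $\Z/f\Z$ through
$j\mapsto\iota_0\circ\varphi^{-j}$, for a fixed embedding $\iota_0$.
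A \emph{point} is an $\Fbar$-point, and $R$ denotes an arbitrary $\F$-algebra.
For $b\in R((v))$, let $\val b$ be the least exponent occurring in $b$, with
$\val 0=\infty$.

Let $T\subset\GL_n$ be the diagonal torus. Let $W$ be the group of permutation matrices,
acting on $\R^n$ as usual, and let $w_\circ\in W$ be the antidiagonal one.
For $\lambda\in\Z^n$ put $v^\lambda=\diag(v^{\lambda_1},\dots,v^{\lambda_n})$.
We write $[i]=\{1,\dots,i\}$. For subsets $S,S'\subset[n]$ of equal size, $A_{S,S'}$ is
the minor of a matrix $A$ with rows $S$ and columns $S'$. The $A_{[i],[i]}$ are the
\emph{leading minors} of $A$.

\subsection{Attribution}
Several ideas below are due to \cite{HJKLW}: the change of coordinates in Lemma
\ref{coordinates}, the choice of leading minors as generators, and the use of the diagonal
torus and of $2\times2$ blocks for the upper bound. Restriction to the torus is also
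central in \cite{Lee}. The lattices $\mathfrak g_r$ of Section \ref{sec:chart} are those of
Moy and Prasad \cite{MP}, and bounding the poles of minors is a standard way to control
orbit closures in a loop group. The matrix in Lemma \ref{levi} is the matrix of Newton
interpolation. It represents a general point of the permutohedral Hessenberg variety
\cite{DPS}; see \cite{BA} for the role of Hessenberg varieties in components of affine
Springer fibers.

The contribution of this note is Lemma \ref{key}, which replaces the normality arguments,
together with a shorter route to the upper bound.

\section{Components of the Emerton-Gee stack as quotients}

This section states the result that we take from \cite{LLLM}. The conventions agree with
\cite[Section 2]{HJKLW}.

\subsection{Serre weights}
Call $r\in\R^n$ \emph{restricted} if $0<r_l-r_{l+1}<1$ for $1\le l<n$.
Fix a point $\xi\in\R^n$ of the base alcove, so that $0<\xi_l-\xi_m<1$ whenever $l<m$.

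Let $\sigma$ be a $(3n-1)$-deep Serre weight. It has a \emph{lowest alcove presentation}
$(t_{\nu_j}w_j,\omega_j)_{j\in\cJ}$ in the sense of \cite[Section 2.2]{LLLM}, which we fix.
Here $w_j\in W$ and $\nu_j,\omega_j\in\Z^n$. The first entry records the alcove of the
highest weight of $\sigma$, and the second records its position in that alcove.
By definition these data satisfy
\begin{gather}
\nu_j+w_j\xi\ \text{ is restricted},\label{eq:restricted}\\
3n-1<\omega_{j,l}-\omega_{j,m}<p-(3n-1)\quad\text{for } l<m.\label{eq:deep}
\end{gather}
We put $z_j=w_j^{-1}v^{\nu_j}w_\circ$. This is the matrix called $\widetilde z_j^{\,*}$ in
\cite{HJKLW}.

\subsection{Affine flag varieties}
Let $L\GL_n(R)=\GL_n(R((v)))$ and $L^+\GL_n(R)=\GL_n(R[[v]])$.
Let $I$ (resp.\ $I_1$) be the subgroup of $L^+\GL_n$ of matrices that are upper triangular
(resp.\ upper triangular unipotent) modulo $v$. Thus $\Lie I$ consists of all matrices
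over $R[[v]]$ that are upper triangular modulo $v$.
The fpqc quotient $\tFl=I_1\backslash L\GL_n$ is an ind-scheme. The
\emph{monodromy condition}
\begin{equation}\label{eq:nabla0}
v\frac{dg}{dv}\,g^{-1}\in v^{-1}\Lie I
\end{equation}
depends only on the coset $I_1g$.
The torus $T^\cJ$ acts on $\tFl^\cJ$ by \emph{shifted conjugation}:
\[
(D\cdot g)_j=D_j\,g_j\,D_{j-1}^{-1}.
\]

\subsection{Presentation of the components}

\begin{defn}
Let $\tU_j$ be the locus in the translated Schubert cell
$I_1\backslash I_1z_jIv^{\omega_j}$ where \eqref{eq:nabla0} holds. Let $\tC_j$ be its
closure in $\tFl$, with the reduced structure. Put
\[
\tU_\sigma=\prod_{j\in\cJ}\tU_j,\qquad \tC_\sigma=\prod_{j\in\cJ}\tC_j .
\]
\end{defn}

A Schubert cell is open in its closure, so $\tU_\sigma$ is open and dense in $\tC_\sigma$.

\begin{thm}[{\cite[Sections 4.3--4.6, Theorem 7.4.2, Remark 7.4.3(2)]{LLLM}}]
\label{presentation}
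For $(3n-1)$-deep $\sigma$, the scheme $\tC_\sigma$ is integral and of finite type over
$\F$, and
\[
\cX(\sigma)\cong\bigl[\tC_\sigma/T^\cJ\bigr]
\]
for the shifted conjugation action. In particular
$\cO(\cX(\sigma))=\cO(\tC_\sigma)^{T^\cJ}$.
\end{thm}

\begin{rmk}
Components are labeled as in \cite{LLLM} and \cite{HJKLW}. The labels in \cite{EG} differ
by a dual and a twist, neither of which changes the depth.
\end{rmk}

\section{The open chart}\label{sec:chart}

\subsection{A change of coordinates}
For $r\in\R^n$ define sets of $n\times n$ matrices over $R((v))$ by
\begin{align*}
\mathfrak g_r&=\{X:\val X_{lm}\ge r_l-r_m\text{ for all }l,m\},\\
\mathfrak g_r^+&=\{X:\val X_{lm}> r_l-r_m\text{ for all }l,m\}.
\end{align*}
For $j\in\cJ$ put
\begin{gather*}
H_j=z_j^{-1}I_1z_j,\qquad r^{(j)}=-w_\circ(\nu_j+w_j\xi),\\
s_j=w_\circ w_{j-1},\qquad a_j=s_j\diag(\omega_j)s_j^{-1}\bmod p .
\end{gather*}
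The map $-w_\circ$ preserves restricted vectors, so $r^{(j)}$ is restricted by
\eqref{eq:restricted}. The diagonal entries of the diagonal matrix $a_j$ are pairwise
distinct by \eqref{eq:deep}.

From now on we identify the $j$-th factor of $\tFl^\cJ$ with $H_j\backslash L\GL_n$ by
the substitution
\begin{equation}\label{eq:substitution}
g_j=z_j\,A_j\,s_j\,v^{\omega_j}.
\end{equation}

\begin{lemma}\label{coordinates}
In these coordinates the following hold.
\begin{enumerate}
\item $H_j=1+\mathfrak g^+_{r^{(j)}}$.
\item $\tU_j$ is the locus in $H_j\backslash H_jIs_j^{-1}$ where
\begin{equation}\label{eq:nabla}
v\frac{dA}{dv}A^{-1}+Aa_jA^{-1}\in v^{-1}\mathfrak g_{r^{(j)}}.
\end{equation}
\item Up to an automorphism of $T^\cJ$, the action is $(D\cdot A)_j=D_jA_jD_{j-1}^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Lie I=\mathfrak g_{-\xi}$ and $I_1=1+\mathfrak g^+_{-\xi}$. Conjugation by
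$w\in W$ takes $\mathfrak g_r$ to $\mathfrak g_{wr}$, conjugation by $v^\lambda$ takes it
to $\mathfrak g_{r+\lambda}$, and likewise for $\mathfrak g^+_r$.
As $z_j^{-1}=w_\circ v^{-\nu_j}w_j$, this gives (1), and also
$z_j^{-1}(\Lie I)z_j=\mathfrak g_{r^{(j)}}$.

For $g=z_jAs_jv^{\omega_j}$ the Leibniz rule gives
\[
v\frac{dg}{dv}g^{-1}=w_j^{-1}\diag(\nu_j)w_j
+z_j\Bigl(v\frac{dA}{dv}A^{-1}+Aa_jA^{-1}\Bigr)z_j^{-1}.
\]
The first term is a constant diagonal matrix, so it lies in $v^{-1}\Lie I$. This proves (2).

For (3), put $D_j'=(w_\circ w_j)D_j(w_\circ w_j)^{-1}$. Then $D_jz_j=z_jD'_j$ and
$s_jv^{\omega_j}D_{j-1}^{-1}=(D'_{j-1})^{-1}s_jv^{\omega_j}$.
\end{proof}

An automorphism of $T^\cJ$ changes neither the orbits nor the invariant functions, so we
use the action in (3). In statements about a single factor we abbreviate
$H_j,r^{(j)},s_j,a_j$ to $H,r,s,a$.

\subsection{Triangular representatives}
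We will use three elementary properties.

\begin{lemma}\label{properties}
\leavevmode
\begin{enumerate}
\item[(A)] $\tC_j$ is stable under $A\mapsto DAD'$ for $D,D'\in T$.
\item[(B)] Suppose that all leading minors of $A\in L^+\GL_n(\Fbar)$ are units of
$\Fbar[[v]]$. Then $HA=HB$ for an upper triangular $B\in L^+\GL_n(\Fbar)$ with constant
diagonal.
\item[(C)] Let $B\in L^+\GL_n(\Fbar)$ be upper triangular with $HB\in\tC_j$, and let
$\mu\in\Z^n$ be weakly decreasing. Then $c\mapsto Hc^\mu Bc^{-\mu}$ extends to a morphism
$\bA^1_{\Fbar}\to\tC_j$. Its value at $0$ is represented by the matrix obtained from $B$
by setting $B_{lm}$ to zero whenever $\mu_l\neq\mu_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) The torus $T$ normalizes $H$, preserves $Is^{-1}$ on both sides, and preserves
$\mathfrak g_r$ under conjugation. Replacing $A$ by $DAD'$ conjugates the left side of
\eqref{eq:nabla} by $D$. So $\tU_j$ is stable, and hence so is its closure.

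(B) Gaussian elimination gives $A=hB$, with $B$ as required and with $h$ a lower
triangular matrix over $\Fbar[[v]]$ whose diagonal is $1$ modulo $v$. Since $r_l-r_m<0$
for $l>m$, any such $h$ lies in $1+\mathfrak g_r^+=H$.

(C) The entries $c^{\mu_l-\mu_m}B_{lm}$, $l\le m$, are polynomial in $c$, and the diagonal
does not depend on $c$. They therefore define a morphism $\bA^1_{\Fbar}\to L^+\GL_n$.
By (A) the resulting cosets lie in $\tC_j$ for $c\ne0$, and $\tC_j$ is closed.
\end{proof}

\subsection{Constant matrices in the component}
For $1\le i<n$ let
\[
M_i=\Gm^{\,i-1}\times\GL_2\times\Gm^{\,n-i-1}\subset\GL_n
\]
be the block diagonal subgroup whose $2\times 2$ block is in rows and columns $i,i+1$.

\begin{lemma}\label{levi}
The maps $T\to H\backslash L\GL_n$ and $M_i\to H\backslash L\GL_n$ factor through $\tC_j$.
\end{lemma}

\begin{proof}
Write $a=\diag(\alpha_1,\dots,\alpha_n)$, and put
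\[
q_l(X)=(X-\alpha_1)\cdots(X-\alpha_{l-1}),\qquad
P=\bigl(q_l(\alpha_m)\bigr)_{1\le l,m\le n}.
\]
The $\alpha_m$ are distinct, so $P_{lm}\neq0$ exactly when $l\le m$.
We claim that $HP\in\tU_j$.

The identity $Xq_l=\alpha_lq_l+q_{l+1}$ and the vanishing of $q_{n+1}$ at every $\alpha_m$
give $PaP^{-1}=a+N$, where $N$ has ones on the superdiagonal and zeros elsewhere.
Since $r_l-r_{l+1}<1$, the constant matrix $P$ satisfies \eqref{eq:nabla}.
Next, $q_l$ is monic of degree $l-1$, so $P_{[i],S}$ is the Vandermonde determinant of
$(\alpha_m)_{m\in S}$, which is nonzero. Thus all leading minors of $Ps$ are nonzero, and
$Ps\in HI$ by (B). The claim follows from Lemma \ref{coordinates}(2).

Apply (C) to $P$. If $\mu$ is strictly decreasing, we obtain a diagonal matrix in $\tC_j$,
and then all of $T$ by (A). If instead
$\mu_1>\dots>\mu_i=\mu_{i+1}>\dots>\mu_n$, we obtain an upper triangular element of $M_i$
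with nonzero $(i,i+1)$ entry, and then all such elements by (A).
Now take any element of $M_i$ whose $(i,i)$ and $(i,i+1)$ entries are nonzero.
Subtracting a multiple of row $i$ from row $i+1$ brings it to the form just obtained, and
this does not change its $H$-coset, as in the proof of (B). These elements are dense in
the reduced scheme $M_i$, and $\tC_j$ is closed.
\end{proof}

\begin{rmk}
One can also deduce Lemma \ref{levi} from \cite[Proposition 4.3.6]{LLLM}, along the lines
of \cite[Section 4.2]{HJKLW}. The matrix $P$ makes that input unnecessary.
\end{rmk}

\section{Extendability of minors}\label{sec:minors}

Matrices representing points of $\tC_j$ outside $\tU_j$ may have poles. We now write down
a closed condition which bounds these poles well enough for the leading minors to have a
well-defined value at $v=0$. For $S\subset[n]$ put $r(S)=\sum_{l\in S}r_l$.

\begin{defn}
Let $Z(R)$ be the set of $A\in L\GL_n(R)$ such that $\det(A)^{-1}\in R[[v]]$ and
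\begin{equation}\label{eq:Z}
\val A_{S,[i]}\ \ge\ r(S)-r([i])
\qquad\text{for all $1\le i\le n$ and all $S\subset[n]$ of size $i$.}
\end{equation}
Taking $S=[i]$ shows that $A_{[i],[i]}\in R[[v]]$. Define
\[
\delta_i:Z\to\bA^1,\qquad \delta_i(A)=A_{[i],[i]}\big|_{v=0}.
\]
\end{defn}

The conditions say that certain Laurent coefficients vanish, so $Z$ is a closed subfunctor
of $L\GL_n$. It contains $L^+\GL_n$, because $r$ is decreasing and hence
$r(S)\le r([i])$. The function $\delta_n$ is invertible, because $\det(A)$ is a unit of
$R[[v]]$ for $A\in Z(R)$.

\begin{lemma}\label{key}
If $h\in H(R)$ and $A\in Z(R)$, then $hA\in Z(R)$ and $\delta_i(hA)=\delta_i(A)$ for all $i$.
\end{lemma}

\begin{proof}
Write $h=\mathbf 1+X$ with $X\in\mathfrak g_r^+$, and note that the identity matrix
$\mathbf 1$ lies in $\mathfrak g_r$. Let $S,S'\subset[n]$ have size $i$.
Expanding the determinant writes $h_{S,S'}-\mathbf 1_{S,S'}$ as a signed sum of products
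$\prod_{l\in S}b_l$. In each product there is a bijection $\pi:S\to S'$ such that $b_l$ is
the $(l,\pi(l))$ entry of either $\mathbf 1$ or $X$, and at least one factor comes from
$X$. So $\val b_l\ge r_l-r_{\pi(l)}$ for all $l$, with at least one strict inequality.
Therefore
\begin{equation}\label{eq:h}
\val\bigl(h_{S,S'}-\mathbf 1_{S,S'}\bigr)>r(S)-r(S').
\end{equation}
By the Cauchy-Binet formula,
\[
(hA)_{S,[i]}-A_{S,[i]}=\sum_{|S'|=i}\bigl(h_{S,S'}-\mathbf 1_{S,S'}\bigr)A_{S',[i]} .
\]
By \eqref{eq:Z} and \eqref{eq:h}, the right side has valuation strictly greater than
$r(S)-r([i])$. Hence $hA$ satisfies \eqref{eq:Z}, and the case $S=[i]$ gives
$\delta_i(hA)=\delta_i(A)$. Finally, \eqref{eq:h} for $S=S'=[n]$ says that
$\det(h)\in1+vR[[v]]$, so $\det(hA)^{-1}\in R[[v]]$.
\end{proof}

\begin{cor}\label{functions}
For $1\le i\le n$ the formula
\begin{equation}\label{eq:x}
x_i\bigl((H_jA_j)_{j\in\cJ}\bigr)=\prod_{j\in\cJ}(A_j)_{[i],[i]}\big|_{v=0}
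\end{equation}
defines a $T^\cJ$-invariant regular function on $\tC_\sigma$. The function $x_n$ is a unit.
\end{cor}

\begin{proof}
By Lemma \ref{key} and fpqc descent, $H\backslash Z$ is closed in $H\backslash L\GL_n$,
and each $\delta_i$ descends to it. Since $Is^{-1}\subset L^+\GL_n\subset Z$, the closed
subfunctor $H\backslash Z$ contains $\tU_j$, and so it contains the reduced closure
$\tC_j$. Thus each factor in \eqref{eq:x} is regular on $\tC_\sigma$, and it is a unit
when $i=n$.

An element $D\in T^\cJ$ multiplies the $j$-th factor by
$\delta_i(D_j)\delta_i(D_{j-1})^{-1}$. The product of these scalars over $j\in\Z/f\Z$ is $1$.
\end{proof}

\begin{exam}
Take $n=3$, $f=1$, $w=w_\circ$ and $\nu=(2,1,0)$, so that $z=\diag(1,v,v^2)$.
With $\xi=(\tfrac13,0,-\tfrac13)$ we get $r_1-r_2=r_2-r_3=\tfrac23$.
Condition \eqref{eq:Z} allows a simple pole in $A_{31}$ and in $A_{\{2,3\},[2]}$, and no
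pole in the other minors $A_{S,[i]}$. So
\[
A=\begin{pmatrix}0&0&v\\0&1&0\\v^{-1}&0&0\end{pmatrix}
\]
lies in $Z$, and $(\delta_1,\delta_2,\delta_3)(A)=(0,0,-1)$. The coset $HA$ has no
representative in $L^+\GL_3$, since $zA$ and $z$ have different elementary divisors.
At this point one cannot reduce the matrix modulo $v$, but one can still reduce its
leading minors.
\end{exam}

\begin{rmk}
The monodromy condition played no role in this section, and of $r$ we used only that it is
decreasing. So the same argument extends the leading minors from $H\backslash HI$ to its
closure. This recovers the extension theorem of \cite[Appendix A]{HJKLW} for antidominant
alcoves.
\end{rmk}

\section{Upper bounds on invariant functions}\label{sec:upper}

Let $y_1,\dots,y_n$ be coordinates on $\Gm^n$, and put $y_0=1$. By Lemma \ref{levi} there
is a morphism
\[
\tau:\Gm^n\to\tC_\sigma,\qquad
\tau(y)=\Bigl(\diag\Bigl(\frac{y_1}{y_0},\frac{y_2}{y_1},\dots,\frac{y_n}{y_{n-1}}\Bigr),
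\mathbf 1,\dots,\mathbf 1\Bigr),
\]
where the factors are listed in the order $j=0,\dots,f-1$. It satisfies $\tau^*x_i=y_i$.
Fix $F\in\cO(\tC_\sigma)^{T^\cJ}$ and put
\[
Q=\tau^*F\in\F[y_1^{\pm1},\dots,y_n^{\pm1}].
\]

\subsection{Laurent upper bound}
Let $V\subset\tC_\sigma$ be the open subscheme where $x_1\cdots x_n\neq0$. It contains the
image of $\tau$, so it is nonempty.

\begin{lemma}\label{laurent}
On $V$ we have $F=Q(x_1,\dots,x_n)$.
\end{lemma}

\begin{proof}
As $V$ is reduced and of finite type, it is enough to compare values at a point $u$ of the
dense open subset $V\cap\tU_\sigma$. By Lemma \ref{coordinates}(2), $u$ is represented by
matrices in $L^+\GL_n(\Fbar)$, and their leading minors are units because $u\in V$.
By (B), it is represented by upper triangular matrices $B_j$ with diagonals
$t_j\in T(\Fbar)$.

Apply (C) in every factor, with the same strictly decreasing $\mu$. We get a morphism
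$\bA^1_{\Fbar}\to\tC_\sigma$ which sends $0$ to $(t_j)_j$, and sends $c\ne0$ to the
translate of $u$ by $(c^\mu,\dots,c^\mu)\in T^\cJ$. Invariant functions are therefore
constant along it. Next, the element $D\in T^\cJ$ with $D_j=t_{j+1}\cdots t_{f-1}$ for
$0\le j\le f-1$ moves $(t_j)_j$ to $(t_0\cdots t_{f-1},\mathbf 1,\dots,\mathbf 1)$.
This point is $\tau(y)$ for some $y$.

So every invariant function takes the same value at $u$ and at $\tau(y)$. For $x_i$ this
says $x_i(u)=y_i$, and for $F$ it says $F(u)=Q(y)$.
\end{proof}

\subsection{Polynomial upper bound}

\begin{lemma}\label{polynomial}
We have $Q\in\F[y_1,\dots,y_{n-1},y_n^{\pm1}]$.
\end{lemma}

\begin{proof}
Fix $i<n$. In the first matrix of $\tau(y)$, replace the block in rows and columns $i,i+1$
as follows:
\[
\begin{pmatrix}y_i/y_{i-1}&0\\0&y_{i+1}/y_i\end{pmatrix}
\quad\rightsquigarrow\quad
\begin{pmatrix}y_i/y_{i-1}&-1\\y_{i+1}/y_{i-1}&0\end{pmatrix}.
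\]
The leading minors are still $y_1,\dots,y_n$, and the new matrix lies in $M_i$ even when
$y_i=0$. By Lemma \ref{levi} we obtain a morphism
\[
\tau_i:\Gm^{\,i-1}\times\bA^1\times\Gm^{\,n-i}\to\tC_\sigma
\qquad\text{with}\qquad \tau_i^*x_l=y_l\ \text{ for all } l.
\]
By Lemma \ref{laurent}, the regular function $\tau_i^*F$ equals $Q$ where $y_i\ne0$.
Hence no negative power of $y_i$ occurs in $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Theorem \ref{presentation} we must compute $\cO(\tC_\sigma)^{T^\cJ}$.
Corollary \ref{functions} gives a homomorphism
\[
\F[y_1,\dots,y_{n-1},y_n^{\pm1}]\to\cO(\tC_\sigma)^{T^\cJ},\qquad y_i\mapsto x_i .
\]
It is injective because $\tau^*x_i=y_i$. To see that it is surjective, let $F$ be
invariant and let $Q=\tau^*F$. By Lemma \ref{polynomial}, $Q$ lies in the source.
By Lemma \ref{laurent}, its image agrees with $F$ on the nonempty open subscheme $V$.
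Since $\tC_\sigma$ is integral, the two functions are equal. \qed

\end{document}
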